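\documentclass[amsmath,amssymb,prl,a4paper]{revtex4}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact weights of the competing phases at the passive mode locking transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the partition function of a noisy passively mode locked laser, with a relative error that vanishes as the ratio $N$ of cavity length to pulse width grows. The calculation is rigorous and allows a general fast saturable absorber. In the cubic model the two phases do not coexist at the thermodynamic transition point $\gamma=9$: the odds in favor of a pulse are asymptotically $32N^2/(\sqrt3\,e^8)$. The actual threshold is lower by an explicit amount of order $(\log N)/N$, and the crossover is logistic. For an interaction $|\psi|^p$, the phase selected at the transition point is the pulse if $4\le p<6$ and the continuous wave if $2<p<4$. The same rule identifies the infinite volume limit of the focusing nonlinear Schr\"odinger Gibbs measure at its critical coupling, a case left open in recent work.
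\end{abstract}

\maketitle

\paragraph{Introduction}
A laser with a saturable absorber emits pulses only when its power is high enough to overcome the noise in the cavity. Gordon and Fischer \cite{GF} recognized this onset of passive mode locking as a first order phase transition. Since a real cavity holds a finite number $N$ of pulse widths, one would also like to know the probability of finding it in each phase.

Gat, Gordon and Fischer \cite{GGF} obtained the $N\to\infty$ free energy of the model with a cubic absorber and parabolic gain filtering, and located the transition at $\gamma=9$. With a cutoff in place of the fixed power, their steady state is the Gibbs measure of the focusing nonlinear Schr\"odinger equation \cite{LRS,Rider}, in the scaling found to be critical by Tolomeo and Weber \cite{TW}. For that measure the transition has recently been proved by Forlano, Oh, Okamoto and Tolomeo \cite{FOOT} in the cubic case, and by Forlano, H\"ofer and Tolomeo \cite{FHT} for interactions $|\psi|^p$ with $2<p<6$. Seong and Sosoe \cite{SS} analyzed the fluctuations in a different scaling, where the soliton takes all the power.

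When a pulse is present, however, the results of \cite{GGF,FOOT,FHT} determine $\log Z$ only up to $o(N)$. Prefactors are known for the cubic model below threshold (Theorem 1.2(i) of \cite{FOOT}), and for a coarse grained model whose pulse occupies a single site \cite{GGF0}. At the transition the leading terms of the two phases are equal, so they cannot decide which phase is present. The limit at the critical coupling is explicitly left unidentified in \cite{FHT}.

Here we obtain $Z$ itself up to a factor $1+o(1)$, in both phases and through the transition. We first state the formula in terms of mean field quantities, and deduce the finite size threshold and the rule of phase selection. We then prove it in three steps. An isoperimetric bound localizes the field near the mean field minima, a transfer matrix gives the weight of the interacting continuum, and collective coordinates give the weight of a pulse on top of that continuum. Finally we treat the ensemble with a cutoff.

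The collective coordinates and determinants are those of nucleation theory \cite{Langer}, and the rigorous Laplace method in a fixed volume is classical \cite{ER}. That method does not apply directly here, because the volume grows as fast as the inverse noise strength and the fluctuations carry a finite fraction of the power.

\paragraph{Thermodynamics of a finite cavity}
Under the soliton condition the steady state of the laser has the weight \cite{GGF}
\[
\exp\Big[-\frac1{LT}\int_0^L\big(\gamma_g|\psi'|^2-\tfrac12\gamma_s|\psi|^4\big)dx\Big],
\qquad \int_0^L|\psi|^2dx=PL .
\]
Here $\psi$ is the periodic complex envelope, $T$ the noise strength, $P$ the power, and $\gamma_g,\gamma_s$ the coefficients of filtering and saturable absorption. Put $L_p=4\gamma_g/(\gamma_sPL)$, $x=L_pz$, and
\[
N=L/L_p,\qquad \gamma=\gamma_sP^2/T,\qquad b=\gamma/4,\qquad \beta=bN,\qquad
u=\psi/\sqrt{PN},\qquad \phi=\sqrt\beta\,u .
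\]
The weight becomes $\exp[-\beta\int(|u'|^2-W(u))dz]$ on a circle of length $N$, with $\|u\|=1$ and $W(u)=2|u|^4$. We write $\ip fg=\mathrm{Re}\int\bar fg\,dz$ and $\|f\|^2=\ip ff$.

We allow a general absorber, $W(u)=\int_0^{|u|^2}s$, whose response $s$ increases strictly from $s(0)=0$. We assume that $W\in C^2(\mathbb R^2)$ and that, for some $0<\theta\le1$, $\nabla^2W$ is locally $\theta$-H\"older and $|\nabla W(u)|\le C|u|^{5-\theta}$ for $|u|\ge1$. This includes $W=a|u|^p$ with $2<p<6$, and the two-level absorber $s(I)=4I/(1+I/I_{\rm sat})$.

Let $\M$ be the Brownian loop measure, with formal density $e^{-\|\phi'\|^2}$. It is normalized by $\int e^{-\int V(\phi)}d\M=\mathrm{Tr}\,e^{-N(-\nabla^2/4+V)}$, the trace being over $L^2(\mathbb R^2)$. The partition function is
\begin{equation}\label{eq:z}
Z=\int e^{\beta\int W(u)}\,d\Sigma,\qquad d\Sigma=\delta(\|\phi\|^2-\beta)\,d\M .
\end{equation}
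To define the delta function, split $\phi$ into its mean $\phi_0$ and the remainder $\phi_\perp$. Then $d\M=d^2\phi_0\,d\M_\perp$, where $\M_\perp$ is a finite Gaussian measure, and
\begin{equation}\label{eq:sigma}
d\Sigma=\frac1{2N}\,\mathbf 1_{\{\|\phi_\perp\|^2<\beta\}}\,d(\arg\phi_0)\,d\M_\perp,
\qquad N|\phi_0|^2=\beta-\|\phi_\perp\|^2 .
\end{equation}
This measure depends weakly continuously on the prescribed power. It therefore agrees with any other continuous evaluation of the delta function.

\paragraph{Mean field theory and the weights of the phases}
In the mean field theory of \cite{GGF}, a pulse $g\in H^1(\mathbb R)$ and a continuum share the power. Their free energy per unit length is
\begin{equation}\label{eq:j}
J[g]=b\,\En[g]+\frac1{4b(1-\|g\|^2)},\qquad \En[g]=\int\big(|g'|^2-W(g)\big)dz,\qquad \|g\|<1 .
\end{equation}
The continuous wave (cw) phase is $g=0$. Every other critical point is, up to translation and phase, a soliton: the positive, even, decaying solution $Q$ of
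\[
-Q''+\lambda Q=s(Q^2)Q,\qquad \lambda=\kappa^2 .
\]
This solution exists and is unique for $0<\lambda<s(\infty)$ \cite{BL}. It is $C^1$ in $\lambda$, by the implicit function theorem for even functions. We denote $d/d\lambda$ by a dot and define
\[
y=\|Q\|^2,\qquad S=\En[Q]+\lambda y,\qquad A=\lim_{z\to\infty}e^{\kappa z}Q(z),\qquad \chi=\frac1{4b\kappa^3}.
\]
Then $\dot S=y$. For the cw phase we put $y=S=0$. In both phases the mean field value of $\lambda$ satisfies
\begin{equation}\label{eq:mf}
2b\kappa(1-y)=1 .
\end{equation}

The second order term of $J[Q+v]$ is $b\ip v{\HH v}$, where
\begin{equation}\label{eq:hess}
\HH=\LL_0-\tfrac12\nabla^2W(Q)+\frac2\chi\,|Q\rangle\langle Q|,\qquad \LL_0=-\partial_z^2+\lambda .
\end{equation}
The first two terms of $\HH$ act on the real and imaginary parts of $v$ as Schr\"odinger operators $\LL_+$ and $\LL_-$. Their kernels are spanned by $Q'$ and $Q$ respectively, and $\LL_+\dot Q=-Q$. Hence $\ker\HH$ is spanned by $Q'$ and $iQ$ exactly when $\dot y\ne\chi$, and we then call the soliton nondegenerate. Degenerate solitons are critical points of $\kappa(1-y)$, so by (\ref{eq:mf}) and Sard's theorem they occur only for a null set of $\gamma$.

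To go beyond mean field theory we must keep the self-interaction of the continuum. Let $\widetilde W$ be $W$ times a smooth cutoff function of $|u|/\delta$, equal to $1$ for $|u|\le\delta$ and to $0$ for $|u|\ge2\delta$. Let $E(\lambda)$ be the lowest eigenvalue of
\begin{equation}\label{eq:h}
h(\lambda)=-\tfrac14\nabla^2+\lambda|\phi|^2-U(\phi),\qquad U(\phi)=\beta\widetilde W(\phi/\sqrt\beta),
\end{equation}
and put $G(\lambda)=E(\lambda)-b\lambda+bS(\lambda)$. We shall see that $E\to\kappa$ together with its derivatives. Thus $\ddot G\to b(\dot y-\chi)$, and each nondegenerate phase has a unique stationary point of $G$ near its mean field value of $\lambda$, determined by
\begin{equation}\label{eq:stat}
\dot E(\lambda)=b(1-y).
\end{equation}

Our main result is the following. \emph{Let $N\to\infty$ and $\gamma\to\gamma_0>0$, and suppose that every soliton minimizing $J$ at $\gamma_0$ is nondegenerate. Then, for every sufficiently small fixed $\delta$,}
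\begin{equation}\label{eq:main}
Z=\big(1+o(1)\big)\Big(Z_c+\sum Z_p\Big),\qquad
Z_c=\frac{e^{-NG}}{\sqrt{2\pi\beta\chi}},\qquad
Z_p=4\lambda A^2\beta N\,\frac{e^{-NG}}{\sqrt{2\pi\beta(\dot y-\chi)}} .
\end{equation}
\emph{The sum is over the finite, possibly empty, set of minimizing solitons, and each term is evaluated at its own solution of (\ref{eq:stat}). Each term is asymptotically the weight of a small sup-norm neighborhood of $u=0$, or of the translates and phase rotations of $Q$. The formula for $Z_p$ also gives the weight of a nondegenerate local minimizer. Within each phase, the characteristic functional of $\phi$ converges to that of the Ornstein--Uhlenbeck field with formal density $e^{-\ip\phi{\LL_0\phi}}$.}

The factor $\beta N$ in $Z_p$ counts the distinguishable pulses, since noise blurs both the position and the phase of a pulse by about $\beta^{-1/2}$. It competes with the self-interaction contained in $E$, which favors the phase with the stronger continuum.

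\paragraph{The mode locking threshold of a finite cavity}
Take $W=a|u|^p$ and put $r=(6-p)/(p-2)$. By scaling $y\propto\kappa^r$, and we fix $a$, which amounts to a choice of the unit of length, so that $y=\kappa^r$. For $p=4$ this gives $a=2$. The minimum of $J$ at pulse power $y$ is attained by the soliton, and equals
\[
\Phi(\gamma,y)=-\frac{\gamma r}{4(r+2)}\,y^{1+2/r}+\frac1{\gamma(1-y)} .
\]
Its critical points solve $\gamma y^{1/r}(1-y)=2$. When there are two, the larger one is a local minimum and exceeds $1/(r+1)$. It is nondegenerate, because $\dot y-\chi=[(r+1)y-1]/(2\lambda)$. So (\ref{eq:main}) holds for every $\gamma_0$. On this branch $\Delta(\gamma)=\Phi(\gamma,0)-\Phi(\gamma,y)$ has a positive derivative, and it vanishes at
\[
y_*=\frac2{r+2},\qquad \gamma_*=\frac2{y_*^{1/r}(1-y_*)} .
\]

In the harmonic ground state $|\phi|^2$ is exponentially distributed with mean $1/(2\kappa)$. Using it as a trial state, the variational principle and Temple's inequality \cite{RS} give $\kappa-\langle U\rangle-C\langle U^2\rangle\le E\le\kappa-\langle U\rangle$. Therefore
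\begin{equation}\label{eq:pert}
E(\lambda)=\kappa-a\,\Gamma(1+\tfrac p2)\,(2\kappa)^{-p/2}\beta^{1-p/2}+O(\beta^{2-p}),
\end{equation}
locally uniformly in $\lambda$. Since the extrema of $G$ are nondegenerate, their values can be computed at the mean field $\lambda$ with an error of the same order.

In the cubic model $Q=(\kappa/\sqrt2)\,\mathrm{sech}\,\kappa z$, so $A^2=2\kappa^2$ and $\kappa=y=\frac12(1+\sqrt{1-8/\gamma})$. The correction in (\ref{eq:pert}) adds $\gamma(1-y)^2$ to $-NG$, a term that also appears in the coarse grained model \cite{GGF0}. We find
\begin{equation}\label{eq:cubic}
Z_c\sim\frac{4\,e^{\gamma-N/\gamma}}{\sqrt{\pi\gamma^3N}},\qquad
\frac{Z_p}{Z_c}\sim\frac{\gamma^2y^5}{\sqrt{2y-1}}\;e^{-\gamma y(2-y)}\,N^2\,e^{N\Delta(\gamma)}\quad(\gamma_0>8).
\end{equation}
At $\gamma=9$ we have $y=\frac23$, $\Delta=0$ and $\Delta'=\frac4{81}$. The odds are then asymptotically $32N^2/(\sqrt3\,e^8)$, and the laser is mode locked with probability tending to one. The crossover takes place around
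\begin{equation}\label{eq:shift}
\gamma_N=9-\frac{81}{4N}\Big(2\log N+\log\frac{32}{\sqrt3}-8\Big).
\end{equation}
Indeed, by (\ref{eq:cubic}) the probability of mode locking at $\gamma=\gamma_N+x/N$ tends to $1/(1+e^{-4x/81})$.

For general $p$, Eqs.~(\ref{eq:mf}), (\ref{eq:main}) and (\ref{eq:pert}) give
\begin{equation}\label{eq:odds}
\log\frac{Z_p}{Z_c}=N\Delta-d\,N^{2-p/2}+2\log N+O(1+N^{3-p}),\qquad
d=ab\,\Gamma(1+\tfrac p2)\big[1-(1-y)^{p/2}\big]>0 .
\end{equation}
Thus \emph{at $\gamma=\gamma_*$ the probability of mode locking tends to $1$ for $4\le p<6$, and to $0$ for $2<p<4$}. The point of equal odds is displaced from $\gamma_*$ asymptotically by $-2\log N/(\Delta'N)$ in the first case, and by $+(d/\Delta')N^{1-p/2}$ in the second.

\paragraph{Localization of the partition function}
We begin the proof of (\ref{eq:main}) by showing that only neighborhoods of the minimizers of $J$ matter. Throughout, $c$ and $C$ are positive constants independent of $N$. Where they multiply a power of $\delta$, they are also independent of $\delta$.

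Let $\eta=N^{-1/4}$, and for $\|u\|\le1$ define
\[
I[u]=\min\{\|f'\|^2:\|u-f\|_\infty\le\eta\},\qquad Y[u]=\int(|u|-\eta)_+^2\,dz .
\]
From a minimizing $f$ form $g_u=(|f|-2\eta)_+f/|f|$. Then
\[
|g_u|\le(|u|-\eta)_+,\qquad \|u-g_u\|_\infty\le3\eta,\qquad \|g_u'\|^2\le I,\qquad \|g_u\|^2\le Y .
\]
Since $\min|u|\le N^{-1/2}\le\eta$, the function $g_u$ vanishes somewhere. We cut the circle there and regard $g_u$ as an element of $H^1(\mathbb R)$. The inequality $\|g\|_\infty^2\le\|g\|\,\|g'\|$ gives $\|u\|_\infty\le I^{1/4}+3\eta$, and the growth condition on $W$ then gives
\begin{equation}\label{eq:coer}
\textstyle\int W(u)\le\frac12I[u]+C .
\end{equation}
In the same way $\En[g]\ge\frac12\|g'\|^2-C$ for $\|g\|\le1$.

The joint tail of $I$ and $Y$ satisfies
\begin{equation}\label{eq:tail}
\Sigma\{I\ge I_0,\ Y\ge Y_0\}\le C\exp\big(-N[\,bI_0+\kappa-b\kappa^2(1-Y_0)\,]\big),
\end{equation}
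uniformly for $\kappa$ in a compact subset of $(0,\infty)$. To prove this we first remove the delta function. Increasing $|\phi_0|$ so as to raise $\|\phi\|^2$ by $t\in[0,1]$ moves $\phi$ by at most $N^{-1/2}$ in sup norm. By (\ref{eq:sigma}), this map takes $\Sigma$ to a measure dominated by $\delta(\|\phi\|^2-\beta-t)\,d\M$. Integration over $t$ gives, for any Borel set $\mathcal A$,
\begin{equation}\label{eq:thick}
\Sigma(\mathcal A)\le\M\{\phi:\ \|\phi\|^2\le\beta+1,\ \mathrm{dist}_\infty(\phi,\mathcal A)\le N^{-1/2}\}.
\end{equation}
The right side is at most $e^{\lambda(\beta+1)}[2\sinh(\kappa N/2)]^{-2}$ times the probability of the same set under the Gaussian law proportional to $e^{-\lambda\|\phi\|^2}d\M$.

Under that law $\|\phi\|_\infty=O(\sqrt{\log N})$, so the ball $\mathcal B=\{\|\phi\|_\infty\le\frac12\eta\sqrt\beta\}$ has probability at least $\frac12$. Borell's inequality \cite{Borell} then states that the complement of $\mathcal B+\{f:\ip f{\LL_0f}<R\}$ has probability at most $e^{-R}$. Take $\mathcal A=\{I\ge I_0,Y\ge Y_0\}$. If a point of the set in (\ref{eq:thick}) lies in $\mathcal B+\sqrt\beta f$, then $\|u-f\|_\infty\le\eta$ for some configuration $u$ of $\mathcal A$, and so $\ip f{\LL_0f}\ge I_0+\lambda Y_0$. We may therefore take $R=\beta(I_0+\lambda Y_0)$, which proves (\ref{eq:tail}).

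Fix a large $M$. By (\ref{eq:coer}) and (\ref{eq:tail}), configurations with $I$ above a suitable constant contribute at most $e^{-MN}$ to $Z$. On the others $u$ is bounded, and
\[
|W(u)-W(g_u)|\le C|u|^{1+\theta}\min(\eta,|u|)\le C\eta^\theta|u|^2 .
\]
Divide the remaining range of $(I,Y)$ into $O(N^2)$ squares of side $1/N$. In each square apply (\ref{eq:tail}) with $\kappa=\min\{2M,1/(2b(1-Y_0))\}$, for which $\kappa-b\kappa^2(1-Y_0)\ge\min\{M,1/(4b(1-Y_0))\}$. Summing over the squares and then letting $M\to\infty$, we obtain for any Borel sets $\mathcal A_N$
\begin{equation}\label{eq:ld}
\limsup\frac1N\log\int_{\mathcal A_N}e^{\beta\int W(u)}d\Sigma\le-\liminf\inf_{u\in\mathcal A_N}J[g_u].
\end{equation}
Monotonicity of $s$ was not used, so (\ref{eq:ld}) also holds with $\widetilde W$ in place of $W$.

Next we apply concentration compactness \cite{Lions} to a minimizing sequence $g_n$ of $J$. It is bounded in $H^1$, and we may assume that $\|g_n\|^2\to y<1$ and $\En[g_n]\to\En_0$. No function of power $y$ has energy below $\En_0$. Unless $\|g_n\|_\infty\to0$, a translated subsequence has a weak limit $g\ne0$, and both power and energy split asymptotically between $g$ and $g_n-g$. Because $s$ increases strictly, $\En[\sqrt t\,v]<t\,\En[v]$ for $t>1$ and $v\ne0$. If $\|g\|^2<y$, rescaling both parts to power $y$ gives
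\[
\En[g]>\frac{\|g\|^2}y\,\En_0,\qquad \liminf\En[g_n-g]\ge\Big(1-\frac{\|g\|^2}y\Big)\En_0 .
\]
Adding these gives a contradiction. Hence $g_n$ converges in $L^2$, and therefore uniformly, to a minimizer.

By (\ref{eq:mf}) the minimizing solitons have $\kappa\ge1/(2b)$, so they stay away from $0$. They thus form a compact set, which is finite because nondegenerate solitons are isolated. Now consider the configurations at a fixed positive sup-norm distance from $0$ and from all translates and rotations of these solitons. By (\ref{eq:ld}) they contribute at most $e^{-N(\min J+c)}$. This is negligible in (\ref{eq:main}), because in each phase $G$ tends to the corresponding value of $J$.

\paragraph{Transfer matrix calculation of the continuum weight}
The truncated interaction obeys
\begin{equation}\label{eq:ub}
|\nabla^2U(\phi)|\le\min\{2\epsilon,\ C|\phi/\sqrt\beta|^\theta\},\qquad 0\le U\le CN,\qquad \epsilon=C\delta^\theta .
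\end{equation}
We choose $\delta$ so that $\epsilon$ is small compared with all the values of $\lambda$ in use. With $n=\lfloor N\rfloor$ and $\tau=N/n$, define
\[
\Xi(\lambda)=\int e^{-\lambda\|\phi\|^2+\int U}d\M=\mathrm{Tr}\,\TT^n,\qquad \TT=e^{-\tau h(\lambda)} .
\]
Let $h_0$ and $\TT_0$ be the same operators for $U=0$. In the Feynman--Kac formula we have
\[
0\le e^{\int U}-1\le C\beta^{-\theta/2}\,e^{\epsilon\int|\phi|^2}\textstyle\int|\phi|^{2+\theta}.
\]
Hence $\TT-\TT_0\to0$ in Hilbert--Schmidt norm, uniformly in $\mathrm{Im}\,\lambda$ and locally uniformly in $\mathrm{Re}\,\lambda$. The eigenvalues of $\TT_0$ are $e^{-j\tau\sqrt\lambda}$, $j\ge1$, and the first is simple. By analytic perturbation theory \cite{RS}, $E$ is analytic in a fixed complex neighborhood of each real $\lambda$ in use, and uniformly there
\begin{equation}\label{eq:xi}
E(\lambda)\to\sqrt\lambda,\qquad \Xi(\lambda)=e^{-NE(\lambda)}\big(1+O(e^{-cN})\big).
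\end{equation}
The derivatives of $E$ converge by Cauchy's formula.

We also need a bound at $\lambda+it$ for $|t|\ge t_0>0$. For all $x\ge0$,
\[
\|e^{-xh_0(\lambda+it)}\|\le Ce^{-x\,\mathrm{Re}\sqrt{\lambda+it}} .
\]
To see this, rescale to $|\lambda+it|=1$, and use contractivity for bounded $x$ and the Hilbert--Schmidt norm of Mehler's kernel for large $x$. Now $\mathrm{Re}\sqrt{\lambda+it}$ exceeds $\kappa$ by a fixed amount. Comparing a fixed high power of $\TT$ with the same power of $\TT_0$ therefore gives $\|\TT^{n-5}\|\le Ce^{-N(\kappa+c)}$. Duhamel's formula and $U\le CN$ give $\|\TT\|\le\min(1,CN|t|^{-1/2})$. Since $|\Xi|\le\|\TT\|_{\rm HS}^2\|\TT\|^3\|\TT^{n-5}\|$, we obtain
\[
\int_{|t|\ge t_0}|\Xi(\lambda+it)|\,dt\le CN^2e^{-N(\kappa+c)} .
\]

Let $\lambda$ solve (\ref{eq:stat}) with $y=0$. Fourier inversion, followed by the Gaussian approximation of (\ref{eq:xi}) on $|t|<t_0$, gives
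\[
\int e^{\int U}d\Sigma=\frac1{2\pi}\int e^{(\lambda+it)\beta}\,\Xi(\lambda+it)\,dt=\big(1+o(1)\big)Z_c .
\]
For $\widetilde W$ the functional (\ref{eq:j}) is at least
\[
\frac1{4b}+b\|g'\|^2+\Big(\frac1{4b}-b\epsilon\Big)\|g\|^2\ge\frac1{4b}+c\|g\|_\infty^2 .
\]
By (\ref{eq:ld}), the region $\|u\|_\infty\ge\delta$ thus carries an exponentially small fraction of this integral. On the complementary region $\widetilde W=W$. This proves that $Z_c$ is the weight of the cw phase.

For the pulse we shall need the fluctuations of the continuum. Let $\EE_\lambda$ denote the expectation for a field $\zeta$ with law $\Xi(\lambda)^{-1}e^{-\lambda\|\zeta\|^2+\int U}d\M$. This law is even, and by (\ref{eq:ub}) its density is log-concave relative to the Gaussian $e^{-\ip\zeta{(\LL_0-\epsilon)\zeta}}$. The Brascamp--Lieb inequality \cite{BrL} bounds its covariance, under every linear tilt, by that of the Gaussian. Consequently
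\begin{equation}\label{eq:bl}
\EE_\lambda e^{\ip f\zeta}\le\exp\big[\tfrac14\ip f{(\LL_0-\epsilon)^{-1}f}\big].
\end{equation}
Applied to values and increments of $\zeta$, this bound and Kolmogorov's criterion give $\EE_\lambda\sup_{[z,z+1]}|\zeta|^4\le C$ and tightness in $L^2(e^{-c|z|}dz)$. In particular $\|\zeta\|_\infty=O(N^{1/4})$ in probability.

For $f\in C_c^\infty$, a shift by $k=\frac12\LL_0^{-1}f$ gives
\[
\EE_\lambda e^{\ip f\zeta}=e^{\frac14\ip f{\LL_0^{-1}f}}\;\EE_\lambda\exp\textstyle\int[U(\zeta+k)-U(\zeta)] .
\]
By (\ref{eq:ub}) the last exponent tends to zero in probability. Its modulus is at most $2\epsilon\int|k|(|\zeta|+|k|)$, whose exponential moments are bounded by (\ref{eq:bl}). So the last expectation tends to $1$, along any convergent sequence of $\lambda$.

Now let $\lambda$ solve (\ref{eq:stat}), and define the power fluctuation $X=[\|\zeta\|^2-\beta(1-y)]/\sqrt\beta$. With $\lambda_t=\lambda-t/\sqrt\beta$,
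\begin{equation}\label{eq:mgf}
\EE_\lambda e^{\ip f\zeta+tX}=\Big[e^{-t\sqrt\beta(1-y)}\,\frac{\Xi(\lambda_t)}{\Xi(\lambda)}\Big]\,\EE_{\lambda_t}e^{\ip f\zeta}.
\end{equation}
By (\ref{eq:stat}) and (\ref{eq:xi}) the bracket tends to $e^{\chi t^2/2}$. Thus $(\zeta,X)$ converges in law to an Ornstein--Uhlenbeck field and an independent centered normal variable of variance $\chi$. The formal density of the limit is $e^{-\NN}$, where
\[
\NN=\ip\zeta{\LL_0\zeta}+X^2/(2\chi).
\]

We also need a bound that controls large values. Let $\Omega=\{|X|\le\chi t_1\}$, where $t_1=C_1\delta\sqrt\beta$ and $C_1$ is any fixed constant. For small $\delta$ and large $N$, and for all $f$ and all real $t$,
\begin{equation}\label{eq:subg}
\EE_\lambda\big[\mathbf 1_\Omega\,e^{\ip f\zeta+tX}\big]\le2\exp\Big[(1+C\delta^\theta)\Big(\tfrac14\ip f{\LL_0^{-1}f}+\tfrac12\chi t^2\Big)\Big].
\end{equation}
For $|t|\le t_1$ this follows from (\ref{eq:xi})--(\ref{eq:mgf}). For $t>t_1$ we use $tX\le t_1X+(t-t_1)\chi t_1$ on $\Omega$, together with $\frac12t_1^2+(t-t_1)t_1\le\frac12t^2$. The case $t<-t_1$ is the same.

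\paragraph{Collective coordinate calculation of the pulse weight}
Fix a nondegenerate local minimizer, and let $\lambda$ be the nearby solution of (\ref{eq:stat}). We place $Q$ on the circle by cutting it off smoothly and symmetrically near $z=\pm N/2$. The resulting errors are exponentially small and are not displayed. Define the orthonormal functions
\[
e_1=Q/\|Q\|,\qquad e_2=ie_1,\qquad e_3=Q'/\|Q'\|,
\]
and write $f_j=\ip f{e_j}$. Let $w$ be a continuous probability density supported in $[-1,1]$, and let $\UU=\{\|u-Q\|_\infty<\delta\}$. Any smaller fixed radius would serve equally well.

First we fix the position and the phase, using an averaged gauge condition in the manner of 't~Hooft \cite{tH}. The symmetries $\mathsf g\phi=e^{i\vartheta}\phi(\cdot+z_0)$ form a group of volume $2\pi N$. The Jacobian of the map $\mathsf g\mapsto((\mathsf g\phi)_2,(\mathsf g\phi)_3)$ is $D(\mathsf g\phi)$, where
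\[
D(\phi)=\ip{i\phi}{e_3}\ip\phi{e_2'}-\ip{i\phi}{e_2}\ip\phi{e_3'} .
\]
Define the invariant function
\[
\Theta(\phi)=\int d\mathsf g\;\big[w(\phi_2)\,w(\phi_3)\,|D|\,\mathbf 1_\UU\big](\mathsf g\phi).
\]
If both $u$ and $\mathsf gu$ lie in $\UU$, then $\|\mathsf gQ-Q\|_\infty<2\delta$, so $\mathsf g$ is within $O(\delta)$ of the identity. In that range the derivative of the map is $\sqrt\beta\,[\mathrm{diag}(\|Q\|,\|Q'\|)+O(\delta)]$. The map is therefore injective on $\{\mathsf g:\mathsf gu\in\UU\}$. If $u$ is within $c\delta$ of the orbit of $Q$, the inverse function theorem shows that the image contains $[-1,1]^2$ for large $N$.

A change of variables now shows that $0\le\Theta\le1$, that $\Theta=1$ within $c\delta$ of the orbit, and that $\Theta=0$ beyond distance $\delta$. It suffices to calculate
\begin{equation}\label{eq:fp}
Z_Q=\int\Theta\,e^{\beta\int W(u)}d\Sigma=2\pi N\int w(\phi_2)w(\phi_3)\,|D|\,\mathbf 1_\UU\,e^{\beta\int W(u)}d\Sigma .
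\end{equation}

Next we let the pulse amplitude absorb the power constraint. Multiply the integrand by $e^{\lambda(\beta-\|\phi\|^2)}=1$ and by $\int w(\phi_1-x)dx=1$. Make the Cameron--Martin shift $\phi=\zeta+xe_1$, and integrate over $x$ against the delta function. Since $\phi_1>0$ on $\UU$, there is at most one root, and it gives a factor $1/(2\phi_1)$. Writing $\phi=\sqrt\beta\,Q+\xi$, we have at this root
\begin{equation}\label{eq:root}
\xi=\zeta+(\xi_1-\zeta_1)e_1,\qquad \xi_1\big(2\sqrt{\beta y}+\xi_1\big)=-\sqrt\beta\,X+\zeta_1^2 .
\end{equation}
The soliton equation $2\LL_0Q=\nabla W(Q)$ cancels the term linear in $\xi$ in the exponent, leaving
\begin{equation}\label{eq:zq}
Z_Q=2\pi N\,e^{\beta(\lambda-S)}\,\Xi(\lambda)\;
\EE_\lambda\Big[w(\zeta_1)w(\zeta_2)w(\zeta_3)\,\frac{|D|}{2\phi_1}\,\mathbf 1_\UU\,e^V\Big].
\end{equation}
Here, with $v=\xi/\sqrt\beta$,
\[
V=\ip\zeta{\LL_0\zeta}-\ip\xi{\LL_0\xi}+\int[U(\xi)-U(\zeta)]
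+\beta\int\big[W(Q+v)-W(Q)-\nabla W(Q)\cdot v-W(v)\big].
\]
The difference of the first two terms is defined by expanding in the smooth function $\xi-\zeta$. Every term of $V$ is localized at the pulse, because the self-interaction of the continuum is contained in $\EE_\lambda$.

Let $B(\zeta,X)$ be the quadratic form
\[
B=\ip\zeta{\LL_0\zeta}-\ip\xi{\LL_0\xi}+\tfrac12\ip\xi{\nabla^2W(Q)\xi},
\]
in which $\xi_1$ is given its linearized value $-X/(2\sqrt y)$. Put $B_0=X^2+\int e^{-c|z|}|\zeta|^2dz$ with $c$ small, and $\rho=(1+\|\xi\|_\infty)/\sqrt\beta$. On the support of the integrand in (\ref{eq:zq}) we have $\rho\le2\delta$, $|X|\le C\delta\sqrt\beta$, and
\begin{equation}\label{eq:err}
|V-B|\le C\rho^{\theta/2}(1+B_0),\qquad \frac{|D|}{2\phi_1}=\tfrac12\sqrt\beta\,\|Q'\|\,\big(1+O(\rho)\big).
\end{equation}
The first estimate has three ingredients. Equation (\ref{eq:root}) gives $\xi_1=-X/(2\sqrt y)+O(\rho(1+|X|))$. Equation (\ref{eq:ub}) bounds the term containing $U$ by $C\rho^\theta(1+B_0)$. The last term of $V$ equals
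\[
\int dz\int_0^1(1-t)\,\xi\cdot\big[\nabla^2W(Q+tv)-\nabla^2W(tv)\big]\xi\,dt ,
\]
and the matrix in brackets differs from $\nabla^2W(Q)$ by at most $C\min(Q,|v|)^\theta\le CQ^{\theta/2}\rho^{\theta/2}$.

Since $X$ and $\zeta_1$ are tight and $\|\zeta\|_\infty=O(N^{1/4})$, the root exists with probability tending to one, and $\rho\to0$ in probability. To pass to the limit in (\ref{eq:zq}) it remains to prove uniform integrability. This rests on the identity
\begin{equation}\label{eq:pos}
\NN-B+\sum_{j=1}^3\zeta_j^2=\ip\xi{\HH\xi}+\sum_{j=1}^3\zeta_j^2 ,
\end{equation}
valid with the linearized $\xi_1$. On the line and at the limiting parameters, $\HH\ge0$ has its kernel spanned by $e_2$ and $e_3$. The right side is thus positive for every nonzero $(\zeta,X)\in H^1\times\mathbb R$.

It follows that $B-\sum\zeta_j^2\le(1-c)\NN$ on all large circles. Otherwise there would be a sequence with $\NN=1$ and $\liminf(B-\sum\zeta_j^2)\ge1$. A subsequence converges locally uniformly. The coefficients of $B$ decay exponentially, so its limit satisfies $\NN\le1\le B-\sum\zeta_j^2$, which contradicts the positivity of (\ref{eq:pos}).

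By (\ref{eq:err}), the integrand of (\ref{eq:zq}) divided by $\sqrt\beta$ is at most $C\mathbf 1_\Omega e^{B_1}$, where $B_1=B-\sum\zeta_j^2+C\delta^{\theta/2}B_0$. Choose $c_1>0$ small, and then $\delta$ small. The eigenvalues $\mu_j$ of $(1+c_1)B_1$ relative to $\NN$ are then at most $1-c_1$. The positive ones have a bounded sum, since $B_1\le CB_0$ and $B_0$ has bounded trace relative to $\NN$.

Drop the negative squares in $B_1$, and write each positive factor $e^{\mu_jx_j^2}$ as a Gaussian average of exponentials linear in $x_j$. Equation (\ref{eq:subg}) then yields
\[
\EE_\lambda\big[\mathbf 1_\Omega\,e^{(1+c_1)B_1}\big]\le2\prod_{\mu_j>0}\big[1-(1+C\delta^\theta)\mu_j\big]^{-1/2}\le C .
\]
To justify the diagonalization, first project $\zeta$ in $B_1$ onto finitely many Fourier modes, which preserves all the bounds used, and then apply Fatou's lemma. This proves uniform integrability.

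We may therefore evaluate (\ref{eq:zq}) with $V=B$ and with the limiting Gaussian law. In that law $\xi_1$ has density $\sqrt{2y/(\pi\chi)}\,e^{-2y\xi_1^2/\chi}$, which supplies the rank one term of $\HH$. Shift the field from $\zeta$ to $\xi$, after which $w(\zeta_1)$ integrates to one. The resulting weight, formally $e^{-\ip\xi{\HH\xi}}$, is invariant under shifts along $e_2$ and $e_3$. So $w(\xi_2)w(\xi_3)$ can be replaced by $\pi^{-1}e^{-\xi_2^2-\xi_3^2}$. With $\Pi$ the projector onto $\ker\HH$, the Gaussian integral gives
\begin{equation}\label{eq:zdet}
Z_Q\sim N\sqrt\beta\,\|Q'\|\sqrt{\frac{2y}{\pi\chi\mathcal D}}\;e^{-NG},\qquad
\mathcal D=\det\big[\LL_0^{-1}(\HH+\Pi)\big]>0 .
\end{equation}

To compute this Fredholm determinant, add a small $t>0$ to both operators and factor out the finite rank terms:
\[
\mathcal D=\lim_{t\to0}\Big(\frac{1+t}t\Big)^2\Big[1+\frac2\chi\ip Q{(\LL_++t)^{-1}Q}\Big]d_+(t)\,d_-(t),\qquad
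d_\pm(t)=\det\frac{\LL_\pm+t}{\LL_0+t}.
\]
The bracket tends to $1-\dot y/\chi$, because $\LL_+\dot Q=-Q$. The Jost--Pais formula \cite{JP} states that each $d_\pm$ equals $(f_Rf_L'-f_R'f_L)/(2\sqrt{\lambda+t})$. Here $f_R$ and $f_L$ solve $(\LL_\pm+t)f=0$ and are asymptotic to $e^{-\sqrt{\lambda+t}\,|z|}$ at $+\infty$ and $-\infty$ respectively. Differentiating the equation shows that the $t$ derivative of the Wronskian at a zero is $\int f_Rf_L$.

At $t=0$ we have $f_R=f_L=Q/A$ for $\LL_-$, and $f_R=-f_L=-Q'/(\kappa A)$ for $\LL_+$. Hence
\[
d_-\sim\frac{t\,y}{2\kappa A^2},\qquad d_+\sim-\frac{t\,\|Q'\|^2}{2\kappa^3A^2},\qquad
\mathcal D=\frac{y\,\|Q'\|^2}{4\lambda^2A^4}\,\frac{\dot y-\chi}\chi .
\]
In particular $\dot y>\chi$. Substitution in (\ref{eq:zdet}) gives $Z_Q\sim Z_p$, which proves (\ref{eq:main}).

It remains to identify the field within each phase. For $f\in C_c^\infty$ let $F(\phi)$ be the average of $e^{i\ip f{\mathsf g\phi}}$ over the symmetry group. Its expectation in an invariant measure is the characteristic functional, and
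\[
|F(\phi)-F(\zeta)|\le\|f\|_1\|\phi-\zeta\|_1/N\le\|f\|_1\|\phi-\zeta\|/\sqrt N .
\]
Lipschitz functions have Gaussian concentration under uniformly log-concave laws \cite{Ledoux}. Under $\EE_\lambda$, a fixed deviation of $F$ from its Ornstein--Uhlenbeck mean therefore has probability at most $e^{-cN}$. In the cw phase, the map used for (\ref{eq:thick}) transfers this bound to the constrained measure at a cost $e^{O(\sqrt N)}$. In the pulse phase $\|\phi-\zeta\|_1=O(\sqrt N)$, and the conclusion follows from the uniform integrability in (\ref{eq:zq}). This completes the proof of the main result.

\paragraph{The critical Gibbs measure with a mass cutoff}
The measures studied in \cite{TW,FHT}, on a circle of length $L$, are
\[
\rho_L\propto\exp\Big[\frac\sigma p\,L^{1-p/2}\int|\psi|^p-\frac12\int\big(|\psi'|^2+\alpha|\psi|^2\big)\Big]\,\mathbf 1_{\{\int|\psi|^2\le KL\}},\qquad \alpha,K>0 .
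\]
Constant rescalings of length and amplitude turn $\rho_L$ into $e^{\beta\int W(u)-\lambda_0\|\phi\|^2}\mathbf 1_{\{\|u\|\le1\}}d\M$, with $W=a|u|^p$ and some $\lambda_0>0$. Its normalization is
\[
\beta\int_0^1e^{-\lambda_0\beta m}Z(m)\,dm ,
\]
where $Z(m)$ is (\ref{eq:z}) with the constraint $\delta(\|\phi\|^2-\beta m)$.

Put $\ell=m^{1/r}$. The substitution $u(z)=\sqrt{m\ell}\,\tilde u(\ell z)$ shows that $Z(m)$ is $\ell^2$ times the partition function (\ref{eq:z}) with parameters $\gamma m\ell$ and $N\ell$. The main result holds along arbitrary convergent sequences of $\gamma$, so it applies uniformly for $m_0\le m\le1$. By (\ref{eq:coer}) and the proof of (\ref{eq:tail}), the range $m<m_0$ contributes at most $e^{N(C-1/(4bm_0))}$, which is negligible for small $m_0$.

In terms of the pulse power $y$ and the continuum power $x=m-y$, the leading free energy is
\[
\Psi=b\Big[\lambda_0y-\frac r{r+2}\,y^{1+2/r}\Big]+\Big[\frac1{4bx}+b\lambda_0x\Big],\qquad x+y\le1 .
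\]
The critical coupling $\sigma_0$ of \cite{FHT} is the one at which the minimum $\Psi_0$ is attained both with $y=0$ and with $y>0$. The cw minimum has $\kappa=\kappa_c=\max\{\sqrt{\lambda_0},1/(2b)\}$. The first bracket is strictly concave in $y$, so the pulse minimum has $m=1$. There $\kappa=\kappa_p=y^{1/r}$ exceeds $1/(2b)$ by (\ref{eq:mf}). The first bracket must also be nonpositive there, which gives $\kappa_p^2>\lambda_0$. Hence $\kappa_p>\kappa_c$.

For $p\ge4$ the correction in (\ref{eq:pert}) changes $NG$ by $O(1)$. By (\ref{eq:main}), the total cw weight is then at most $CN^{1/2}e^{-N\Psi_0}$. The pulse weight from the range $1-1/N\le m\le1$ alone is at least $cN^{3/2}e^{-N\Psi_0}$, so the pulse dominates.

For $p<4$ each of the two $m$ integrals concentrates at its minimum of $\Psi$, and equals
\[
\exp\Big[-N\Psi_0+\big(1+o(1)\big)\,a\,\Gamma(1+\tfrac p2)\,(2\kappa)^{-p/2}\,b^{1-p/2}N^{2-p/2}\Big]
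\]
with $\kappa=\kappa_c$ or $\kappa_p$. Since $\kappa_c<\kappa_p$, the cw phase dominates.

We return to the original variables, and let $\bar xL$ be the mass of the continuum at the pulse minimum. \emph{At $\sigma=\sigma_0$, for all $\alpha,K>0$, the characteristic functional of $\rho_L$ converges to that of an Ornstein--Uhlenbeck field with formal density $\exp[-\frac12\int(|\psi'|^2+\tilde\alpha|\psi|^2)]$. For $2<p<4$ the probability of a soliton tends to zero and $\tilde\alpha=\max(\alpha,K^{-2})$. For $4\le p<6$ it tends to one and $\tilde\alpha=\bar x^{-2}$.} This settles the case omitted from Theorems 1.4 and 1.7 of \cite{FHT}.

\end{document}
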